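\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\lr}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\sI}{\mathcal I}
\newcommand{\sF}{\mathcal F}
\newcommand{\sK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title{A short proof of the comparison theorem for higher ideles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kerz's theorem that the idele class group built from relative Parshin chains is the class group of Kato and Saito. It rests on one moving theorem, proved by induction on the codimension.
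\end{abstract}

\maketitle

\section{Background and Introduction}

\noindent
Let $X$ be the spectrum of the ring of integers of a number field $F$, let $\sI=\prod_v\fp_v^{r_v}$ be a nonzero ideal and let $U$ be the complement of its zero locus. The ray class group modulo $\sI$ can be written with ideles or with cohomology:
\begin{equation}\label{classical}
\coker\Big[F^\times\to\bigoplus_{v\in |U|}\Z\ \oplus\bigoplus_{v\notin U}F_v^\times/(1+\fp_v^{r_v})\Big]
\cong H^1\big(X,\ker[\OO_X^\times\to(\OO_X/\sI)^\times]\big).
\end{equation}
In this formula $|U|$ is the set of closed points of $U$, and $F_v$ is the henselization at $v$.

The theory was extended to surfaces, by means of $K_2$, in work of Parshin \cite{Parshin}, Bloch \cite{Bloch} and Kato and Saito \cite{KS1}. In arbitrary dimension $d$, Kato and Saito \cite{KS2} generalized the right side of \eqref{classical} to the Nisnevich cohomology group
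\[
\C_\Nis(X,\sI)=H^d(X,\sK^M_d(\OO_X,\sI)).
\]
Kerz \cite{Kerz} generalized the left side to a group $\C(X,D)$ given by generators and relations, where $D$ is the divisor defined by $\sI$. His main result \cite[Thm.~8.4]{Kerz} says that the two groups agree if $U=X-D$ is smooth. It is an input to the class field theory of Kerz and Zhao \cite{KZ} and of Gupta and Krishna \cite{GK1}, \cite{GK2}.

\medskip

The purpose of this note is a simpler proof of that result, which appears below as Theorem~\ref{main}. The difficulty is the following. The coniveau spectral sequence presents $\C_\Nis(X,\sI)$ with relations attached to points of $U$ and to points of $D$, and one has to see that the latter are redundant. Kerz moves them into $U$ by weak approximation. This requires that symbols with an entry close to $1$ have trivial class, for subschemes of every codimension.

In \cite{Kerz}, which here follows \cite{KS2}, this continuity comes from the continuity of pushforward along closed immersions \cite[Thm.~6.5]{Kerz}. One sets up the functoriality of the topological idele class groups, reduces to a divisor by inserting intermediate subschemes and shrinking $U$, and computes with symbols over two-dimensional normal henselian rings, uniformly in finite \'etale extensions. A density theorem is deduced. Local variants of both results give a local comparison theorem, and the argument is repeated globally.

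Our observation is that moving and continuity prove each other. Once classes of codimension $q-1$ can be moved, a local class of codimension $q$ has two representatives with disjoint supports. A unit which is $1$ on the second support annihilates the class, and the restrictions of such units to the first support fill a neighbourhood of $1$. This is the required continuity, and weak approximation then moves classes of codimension $q$. Thus we need no pushforward, no change of $X$ or $\sI$, no topology on $K$-groups or class groups, and no computation in dimension two. Properness and normality of $X$ are not used, and $\sI$ need not be invertible.

The remaining ingredients are not new. The use of the coniveau spectral sequence, and the removal of the relations on $D$ by weak approximation and $\partial\partial=0$, are taken from \cite{Kerz}, which builds on \cite{KS2}. The induction starts with an identity of the kind studied by Dennis and Stein \cite{DS}; the one-dimensional continuity it yields is known from \cite[Prop.~2]{Kato}. As in \cite{Kerz}, we quote basic facts on Nisnevich cohomology and Kato's purity theorem for smooth schemes. The latter involves no modulus and is needed already to state the comparison. No result of \cite{Kerz} and no continuity or generation theorem of \cite{KS2} is used.

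\medskip

Section~\ref{SecMot} illustrates the idea on a surface. Sections~\ref{SecChains} and~\ref{SecLocal} contain the definitions and the quoted facts. The proof occupies Sections~\ref{SecMove} and~\ref{SecComp}.

\section{Some motivation: two curves on a surface}\label{SecMot}

\noindent
The following example is not needed later. Let $A$ be the henselization of $k[s,t]$ at the origin, let $\sI=(t^N)$ and let $z$ be the curve $s=0$. We ask which units on $z$ have trivial idele class.

The function $f=s/(s+t^N)$ is congruent to $1$ modulo $\sI$ at the generic point of $D$. It moves $z$ to the curve $z'$ given by $s+t^N=0$. For $u\in A^\times$ the symbol $\{f,u\}$ then shows that $u|_z$ and $u|_{z'}$ have the same class. If $u\in 1+(s+t^N)A$, then $u|_{z'}=1$, while $u|_z$ is an arbitrary element of $1+t^N(A/s)$. So all these elements have trivial class. A moving statement for $K_1$ has turned into a continuity statement for $K_2$.

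\section{Parshin chains and class groups}\label{SecChains}

\noindent
Let $\OO_K$ be a finite field or the ring of integers of a number field. Throughout, $X$ is an integral separated $\OO_K$-scheme of finite type, $\sI\ne0$ is a coherent ideal sheaf, $D$ is the closed subscheme it defines, and $U=X-D$ is assumed to be smooth over $\OO_K$. We suppose $d=\dim(X)\ge1$, since for $d=0$ both class groups are $\Z$. A point of $X$ has codimension $d-i$ if and only if its closure has dimension $i$.

For a point $x$ of a scheme $Y$ write $Y_x=\Spec(\OO^h_{Y,x})$. By a \emph{localization} of $X$ we mean a scheme $Y$ obtained from $X$ by finitely many such steps, possibly none. It is excellent and separated, and the map $Y\to X$ is flat and preserves the codimension of points. We write $U_Y$ and $D_Y$ for the preimages of $U$ and $D$. For a subset $Z\subset Y$ we let $Z^{(q)}$ be the set of points of $Z$ which have codimension $q$ \emph{in $Y$}.

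The Milnor ring $K^M_*(A)$ of a ring $A$ is the tensor algebra of $A^\times$ modulo the relations $\{a,1-a\}=0$. We put $K^M_n(A,I)=\ker[K^M_n(A)\to K^M_n(A/I)]$. Residue maps are the usual sums of tame symbols followed by norms. The tame symbol is normalized by $\{\pi,u_1,\dots,u_n\}\mapsto\{\bar u_1,\dots,\bar u_n\}$, so that residues commute with right multiplication by units.

\begin{defi}
We define \emph{$D$-chains} $P$ and localizations $X_P$ recursively, writing $U_P,D_P\subset X_P$ for the preimages of $U,D$. The empty sequence is the $D$-chain of length $0$, and $X_\emptyset=X$. The $D$-chains of length $s+1$ are the sequences $(P,x)$ with $P$ of length $s$ and $x\in D_P^{(d-s)}$, and $X_{(P,x)}=(X_P)_x$.
\end{defi}

Let $P$ be a $D$-chain of length $s$. Then $s\le d$, and for $s\geq 1$ the scheme $X_P$ is henselian local of dimension $d-s+1$. We attach generators and relations to $P$:
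\[
G_P=\bigoplus_{x\in U_P^{(d-s)}}K^M_s(k(x)),\qquad
R_P=\begin{cases}
\displaystyle\bigoplus_{y\in U_P^{(d-s-1)}}K^M_{s+1}(k(y))&\text{if }s<d,\\[4ex]
K^M_d(A,\sI A)&\text{if }s=d,
\end{cases}
\]
where in the last case $X_P=\Spec(A)$. There is a homomorphism
\[
Q_P:R_P\lr G_P\oplus\bigoplus_{x\in D_P^{(d-s)}}G_{(P,x)}.
\]
For $s<d$ its component in $G_P$ consists of the residue maps. Its component in $G_{(P,x)}$ is induced by the inclusions $k(y)\subset k(z)$ for the points $z\in X_{(P,x)}$ over $y$. For $s=d$ the set $D_P^{(0)}$ is empty, and $Q_P$ is restriction to the generic points.

\begin{defi}\label{defclass}
The idele class group with modulus $D$ is
\[
\C(X,D)=\coker\Big[\sum_P Q_P:\bigoplus_PR_P\lr\bigoplus_PG_P\Big],
\]
where $P$ runs through all $D$-chains. We denote by $\iota$ the natural map from $G_\emptyset=\bigoplus_{x\in|U|}\Z$ to $\C(X,D)$.
\end{defi}

This is \cite[Def.~6.2]{Kerz}, with the residue rings of chains split into their factors. Indeed, a Parshin chain on $(U\subset X)$ is a sequence of successive generizations $(p_0,\dots,p_s)$ with $\dim\overline{\{p_i\}}=i$, of which exactly the last lies in $U$. Its residue ring is by definition the product of the fields $k(x)$, for the $D$-chains $P$ over $(p_0,\dots,p_{s-1})$ and the points $x\in X_P$ over $p_s$. So $\bigoplus G_P$ is Kerz's idele group $\I(U\subset X)$. In the same way the fields $k(y)$ in $R_P$ are the factors belonging to his $Q$-chains $(p_0,\dots,p_{s-1},p_{s+1})$, and the maps $Q_P$ with $s<d$ add up to his map $Q$.

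The maps $Q_P$ with $s=d$ impose the modulus. If $X$ is normal, then $A$ is a discrete valuation ring and $\sI A=\fm^r$, where $r$ is the multiplicity of $D$ at the corresponding point. The image of $Q_P$ is then generated by $\{1+\fm^r,A^\times,\dots,A^\times\}$, because units and Steinberg relations lift from $A/\fm^r$ to $A$. This is the subgroup divided out in \cite[Def.~4.3]{Kerz}.

\begin{rem}
Normality is assumed in the introduction of \cite{Kerz} but is not repeated in Section~8 there. If $X$ is singular at a generic point of $D$, the modulus has to be read as above, as is also done in \cite[\S3.1]{GK1}; multiplicities do not suffice. For example, let $X$ be the cuspidal cubic over $\mathbb F_p$ and let $D$ be cut out by $t^2$ at the cusp $\mathbb F_p[t^2,t^3]$. The torsion subgroup of $\C_\Nis(X,\sI)$ has order $p^2$, whereas using the multiplicity $2$ on the normalization gives order $p$.
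\end{rem}

\section{Local cohomology}\label{SecLocal}

\noindent
Sheaves and cohomology refer to the Nisnevich topology. On $X$ and on its localizations put
\[
\sF_n=\sK^M_n(\OO,\sI)=\ker[\sK^M_n(\OO)\to\sK^M_n(\OO/\sI)].
\]
These sheaves are compatible with pullback to localizations, and they equal $\sK^M_n$ over $U$. Right multiplication by a global unit is a map of sheaves $\sF_{n-1}\to\sF_n$.

We recall some facts which hold for any abelian sheaf, see \cite[\S1.2]{KS2}. Cohomology vanishes above the Krull dimension, and in positive degrees on a henselian local scheme. The local cohomology $H^i_x(\sF_n)$ at $x\in Y^{(q)}$ can be computed on $Y_x$, and so it vanishes for $i>q$. The top row of the coniveau spectral sequence is therefore the complex with terms
\[
E^q_n(Y)=\bigoplus_{x\in Y^{(q)}}H^q_x(\sF_n).
\]
We denote its differential by $\partial$. For $V\subset Y$ open we regard the group $E^q_n(V)$ as a direct summand of $E^q_n(Y)$. Pullback to $Y_x$ is a map of complexes. Hence for $y\in Y^{(q-1)}$ and $\beta\in H^{q-1}_y(\sF_n)$ the component of $\partial\beta$ at $x\in Y^{(q)}$ is
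\begin{equation}\label{branch}
(\partial\beta)_x=\sum_{z\in Y_x,\ z\mapsto y}\partial(\beta|_z).
\end{equation}
The spectral sequence gives an exact sequence
\begin{equation}\label{global}
E^{d-1}_n(X)\xrightarrow{\ \partial\ }E^d_n(X)\lr H^d(X,\sF_n)\lr0 .
\end{equation}
For $S=Y_x$ of dimension $q\ge1$ there is similarly an exact sequence
\begin{equation}\label{local}
E^{q-2}_n(S)\xrightarrow{\ \partial\ }E^{q-1}_n(S)\xrightarrow{\ \partial\ }H^q_x(\sF_n)\lr0,
\end{equation}
in which the first term is to be replaced by $\sF_n(S)$ if $q=1$. For $q=1$ this is the localization sequence. For $q\ge2$ it comes from the spectral sequence of $S-\{x\}$ and the isomorphism $H^{q-1}(S-\{x\},\sF_n)\cong H^q_x(\sF_n)$.

\begin{theo}[Purity, {\cite[Thms.~1 and~2]{Kato}}]\label{purity}
Let $V$ be smooth over $\OO_K$, let $y\in V^{(q)}$ and let $n\ge q$. The map from $\sK^M_n$ to its Gersten complex induces an isomorphism
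\[
H^q_y(V,\sK^M_n)\cong K^M_{n-q}(k(y)).
\]
Under these isomorphisms $\partial$ is given by the residue maps.
\end{theo}

The Gersten complex is compatible with \'etale pullback and with right multiplication by units, hence so are these isomorphisms. Passing to the limit, we identify $H^q_y(\sF_n)$ with $K^M_{n-q}(k(y))$ for every localization $Y$ and every $y\in U_Y^{(q)}$. In particular we obtain the map of \cite[Thm.~2.5]{KS2},
\[
\iota_\Nis:\bigoplus_{x\in|U|}\Z=E^d_d(U)\lr H^d(X,\sF_d)=\C_\Nis(X,\sI).
\]

Finally we recall the meaning of the points $z$ in \eqref{branch}, which we call the \emph{branches} of $y$ at $x$. They exist only if $x\in\overline{\{y\}}$. In that case $R=\OO_{\overline{\{y\}},x}$ is a one-dimensional domain with finite normalization $\tilde R$, and $\tilde R\otimes_RR^h$ is the product of the henselizations of $\tilde R$ at its maximal ideals. So the branches correspond bijectively to the discrete valuations of $k(y)$ with centre $x$, and $k(z)$ is the henselization of $k(y)$ at the corresponding valuation. In particular $k(y)$ is dense in $k(z)$. The valuation ring of $k(z)$ is finite over $\OO^h_{Y,x}/\fp_z$, so every nonzero ideal of the latter ring is open in $k(z)$.

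\section{Moving Theorem}\label{SecMove}

\begin{theo}\label{move}
Let $Y$ be a localization of $X$, let $T\subset Y$ be a nowhere dense closed subset containing $D_Y$, and let $0\le q\le n$. Then
\[
E^q_n(Y)=E^q_n(Y-T)+\partial E^{q-1}_n(Y).
\]
In particular $E^q_n(Y)$ and $E^q_n(Y-T)$ have the same image in $E^{q+1}_n(Y)$.
\end{theo}

\begin{proof}
The second assertion follows from the first, as $\partial\partial=0$. We use induction on $q$, for all $Y$, $T$ and $n$ at once. The case $q=0$ is trivial because $T$ contains no generic point. Let $q\ge1$ and put $m=n-q+1\ge1$. For $x\in Y^{(q)}$ and $S=Y_x$, the induction hypothesis and \eqref{local} give
\begin{equation}\label{generate}
H^q_x(\sF_r)=\partial E^{q-1}_r(S-T')
\end{equation}
for all $r\ge q-1$ and all nowhere dense closed subsets $T'\subset S$ containing $D_S$. We first deduce continuity from this.

\begin{lem}\label{cont}
Let $x\in Y^{(q)}$, $S=Y_x$, $z\in U_S^{(q-1)}$ and $\xi\in K^M_{m-1}(k(z))$. Then $\partial(\xi\cdot\{u\})=0$ in $H^q_x(\sF_n)$ for all $u\in k(z)^\times$ sufficiently close to $1$.
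\end{lem}

\begin{proof}[Proof of the lemma]
Write $S=\Spec(A)$, let $\fm$ be the maximal ideal of $A$ and put $B=A/\fp_z$.

Suppose that $q\ge2$. Then $T'=D_S\cup\overline{\{z\}}$ is nowhere dense. By \eqref{generate} with $r=n-1$ there are finitely many points $z_i\in U_S^{(q-1)}$ different from $z$, and elements $\xi_i\in K^M_{m-1}(k(z_i))$, such that
\[
\partial\xi=\sum_i\partial\xi_i\quad\text{in }H^q_x(\sF_{n-1}).
\]
Let $J=\fm\prod_i\fp_{z_i}$. Multiplying this equation by a unit $u\in1+J$ gives
\[
\partial(\xi\cdot\{u|_z\})=\sum_i\partial(\xi_i\cdot\{u|_{z_i}\})=0,
\]
because $u|_{z_i}=1$. The primes $\fp_{z_i}$ differ from $\fp_z$ and have the same height, so $JB\neq0$. Hence $1+JB$ is a neighbourhood of $1$, as required.

Suppose that $q=1$, so that $m=n$ and $z$ is a generic point of $S$. Let the $z_i$ be the other generic points and put $J=\sI\fm\prod_i\fp_{z_i}$. Again $JB\ne0$. A symbol
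\begin{equation}\label{good}
\{b_1,\dots,b_{n-1},w\},\qquad b_j\in B^\times,\quad w\in1+JB,
\end{equation}
lifts to a symbol of units of $A$ with last entry in $1+J$. The lift lies in $\sF_n(S)$ and vanishes at all $z_i$. So $\partial$ annihilates the symbols \eqref{good}, by \eqref{local}.

For nonzero $a,t$ in the maximal ideal of $B$ we have in $K^M_2(k(z))$
\begin{equation}\label{DSid}
\{a,1-at\}=\{b,w\},\qquad b=\frac{a-1}{1-t}\in B^\times,\quad w=\frac{1-at}{1-t}\in1+tB.
\end{equation}
Indeed $w=1-bt$, whence $\{b,w\}=-\{t,w\}=-\{t,1-at\}=\{a,1-at\}$. The elements $\xi$ for which the lemma holds form a group, so we may assume $\xi=\{a_1,\dots,a_{n-1}\}$ with nonzero $a_j\in B$. Let $u\in1+a_1\cdots a_{n-1}JB$. Using skew-symmetry, apply \eqref{DSid} to each non-unit $a_j$ in turn and the last entry of $\xi\cdot\{u\}$. Each step replaces $a_j$ by a unit and removes the factor $a_j$ from the congruence satisfied by the last entry. We end with a symbol of the form \eqref{good}.
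\end{proof}

We return to the theorem. We have to move an element of $H^q_x(\sF_n)$, where $x\in T^{(q)}$. By \eqref{generate}, with $r=n$ and $T'$ the preimage of $T$, we may assume that it is of the form
\[
c=\partial\{a_1,\dots,a_m\},\qquad a_j\in k(z)^\times,
\]
where $z$ is a branch at $x$ of a point $y\in Y^{(q-1)}$ outside $T$. The set $T^{(q)}\cap\overline{\{y\}}$ is finite, since it consists of generic points of $T\cap\overline{\{y\}}$. Let $\Sigma$ be the finite set of all branches of $y$ at its points. They define pairwise inequivalent valuations of $k(y)$, as $Y$ is separated.

By Lemma~\ref{cont} and skew-symmetry, $c$ does not change if one entry $a_j$ is replaced by a sufficiently close element while the others stay fixed. Doing this for one entry after another, we arrange that $a_1,\dots,a_{m-1}\in k(y)^\times$. Put $\xi=\{a_1,\dots,a_{m-1}\}\in K^M_{m-1}(k(y))$. By weak approximation choose $b\in k(y)^\times$ close to $a_m$ at $z$ and close to $1$ at the other branches in $\Sigma$. Then by Lemma~\ref{cont} the element $\beta=\xi\cdot\{b\}\in H^{q-1}_y(\sF_n)$ satisfies
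\[
\partial(\beta|_z)=c,\qquad\partial(\beta|_{z'})=0\quad\text{for }z'\in\Sigma-\{z\}.
\]
By \eqref{branch}, $c-\partial\beta$ lies in $E^q_n(Y-T)$.
\end{proof}

\section{Comparison Theorem}\label{SecComp}

\noindent
We keep the assumptions of Section~\ref{SecChains}; in particular $U=X-D$ is smooth over $\OO_K$. For $X$ proper and $\sI$ invertible the following is \cite[Thm.~8.4]{Kerz}.

\begin{theo}\label{main}
There is a unique isomorphism
\[
\phi:\C(X,D)\xrightarrow{\ \sim\ }\C_\Nis(X,\sI)
\]
such that $\phi\circ\iota=\iota_\Nis$. The maps $\iota$ and $\iota_\Nis$ are surjective.
\end{theo}

\begin{proof}
We show that both sides satisfy the same recursion. Let $P$ be a $D$-chain of length $s$ and put $e=d-s$.

Let $C_P$ be the cokernel in Definition~\ref{defclass}, formed with only those $D$-chains which begin with $P$. Then $C_\emptyset=\C(X,D)$, and by construction $Q_P$ induces an exact sequence
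\begin{equation}\label{recC}
R_P\lr G_P\oplus\bigoplus_{x\in D_P^{(e)}}C_{(P,x)}\lr C_P\lr0 .
\end{equation}

Put $H_\emptyset=\C_\Nis(X,\sI)$. For $s\geq 1$ let $H_P$ be the local cohomology of $\sF_d$ in degree $e+1$ at the closed point of $X_P$. By \eqref{global} or \eqref{local}, $H_P$ is a quotient of
\[
E^e_d(X_P)=G_P\oplus\bigoplus_{x\in D_P^{(e)}}H_{(P,x)},
\]
where we have used purity on $U_P$. If $e=0$, the kernel of the quotient map is the image of $\sF_d(X_P)=R_P$. If $e\ge1$, it is the image of $E^{e-1}_d(X_P)$, which by Theorem~\ref{move} equals the image of $E^{e-1}_d(U_P)=R_P$. In both cases we get an exact sequence
\begin{equation}\label{recH}
R_P\lr G_P\oplus\bigoplus_{x\in D_P^{(e)}}H_{(P,x)}\lr H_P\lr0 .
\end{equation}
By Theorem~\ref{purity} and \eqref{branch}, its first map is $Q_P$ followed by the natural maps $G_{(P,x)}\to H_{(P,x)}$.

Comparing \eqref{recC} with \eqref{recH}, we obtain by descending induction on $s$ isomorphisms $C_P\cong H_P$ compatible with the maps from $G_P$. The induction starts at $s=d$, where the sums over $x$ are empty. For the empty chain we get an isomorphism $\phi$ with $\phi\circ\iota=\iota_\Nis$.

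Finally, $\iota_\Nis$ is surjective by \eqref{global} and Theorem~\ref{move} with $Y=X$, $T=D$ and $q=n=d$. Hence $\iota$ is surjective as well, and $\phi$ is unique.
\end{proof}

\end{document}
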